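\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Yf}{Y_{\rm free}}
\newcommand{\Yl}{Y_{\rm lock}}

\begin{document}
\title{Modular Entanglement at One Ebit per Detected Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{A modular quantum computer keeps its qubits in small processors and joins them with photons \cite{monroe}, most of which are lost. In the trapped-ion network of Hucul \emph{et al.} \cite{hucul}, an attempt yields $\eta^2/2$ Bell pairs (ebits), where $\eta$ is the probability that a photon is collected and detected. Spreading each photon over $d$ modes has raised this yield only to $(1-1/d)\eta^2$ \cite{yamazaki,shalaev}. Here we show theoretically that the yield can approach $2\eta$, or one ebit per detected photon, and that no station made of passive linear optics and photon counters can give more. Many photons interfere in one fixed multiport, and the modules then ask their own memories which photons survived. The heralded states are exactly maximally entangled and require no phase relation between different photons. We prove that without such a relation the best possible yield is of order $\min(\eta,d\eta^2)$, allowing arbitrary encodings, distillation and feed-forward. With stabilized phases, the limit $2\eta$ is approached using a number of modes that does not depend on the loss.}

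Hucul \emph{et al.} combined phonon gates inside an ion trap with a photonic link between traps. The link produced 4.5 entangled pairs per second, faster than the pairs decohered \cite{hucul}. Better optics and faster cycles have since given 182 and 250 pairs per second \cite{stephenson,oreilly} under the same $\eta^2/2$ law. The factor $1/2$ is the limit for a linear-optical qubit Bell measurement \cite{cl}. Qudit photons \cite{yamazaki,shalaev} and squeezing \cite{laha} improve it, but two preassigned photons must still both arrive. Single-photon heralding is linear in $\eta$, but requires stable optical phases and trades rate for fidelity \cite{cabrillo,liu}. Combining two such heralds cancels the phase, provided that it stays constant over the roughly $1/\eta$ attempts between them \cite{cb,shi}. Linear scaling is also available from a receiver that contains a quantum memory \cite{hartung,raskop} or detects photons without destroying them \cite{azuma}. A memory receiver has recently been entangled with an ion at 1.03 kHz \cite{hartung}.

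We determine what is possible when the receiver has neither capability. Modules A and B have ideal local gates and memories, and communicate classically without restriction. In one \emph{attempt}, each module sends at most one photon, in $d$ modes, into a port of a central station. The light may be entangled in any way with the memory and with other attempts. Each photon survives with probability $0<\eta<1$. The station processes the $2L$ ports of $L$ attempts together, in a \emph{round} of any prescribed size. It may add vacuum modes, apply passive linear optics, count photons, and reconfigure itself according to the counts. It has no light source and keeps no light between rounds.

The \emph{yield} is the largest number of ebits per attempt obtainable with fidelity tending to one over many attempts. We write $\Yl$ when all optical phases are known. We write $\Yf$ when each port acquires an independent, uniformly random, unknown phase common to its $d$ modes. Two-photon links such as those of Refs.~\cite{hucul,shalaev} tolerate these random phases.

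Our first result is that $\Yf\le\Yl\le2\eta$, and that this limit is attained:
\begin{equation}
\lim_{d\eta\to\infty}\frac{\Yf}{2\eta}=1,\qquad
\lim_{d\to\infty}\ \inf_\eta\frac{\Yl}{2\eta}=1 .
\label{eq:limit}
\end{equation}
The second is that, for every $d\ge2$ and every $\eta$,
\begin{equation}
\frac{(d-1)\eta^2}{2e\,(2+d\eta)}\le\Yf\le\log_2\!\Big(1+\frac{9d\eta^2}{1-\eta}\Big).
\label{eq:law}
\end{equation}
Together these bounds place $\Yf$ between $1/33$ and $14$ times $\min(\eta,d\eta^2)$. All proofs are in the Methods Summary.

To reach these yields, each module prepares $L$ registers of $d$ levels. Each register is entangled with one photon in the state $d^{-1/2}\sum_{t=1}^d\ket{t}\ket{1_t}$, as demonstrated for $d\le4$ in Ref.~\cite{shalaev}. We call the mode label $t$ a bin, although it could also be a frequency or a polarization. The photons enter a $2L$-port Fourier interferometer. It preserves the bin and sends port $k$ to output $o$ with an amplitude $U_{ok}$ of modulus $(2L)^{-1/2}$. Suppose that $m$ photons are detected in distinct bins. The station announces the set $T$ of these bins and the output $o(t)$ for each $t\in T$.

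The detections do not reveal which registers emitted the surviving photons, but the memories can. Each module asks each of its registers whether its value lies in $T$, without learning the value. This can be done with phonon gates to an auxiliary ion. For a single-ion register it suffices to shelve the levels in $T$ and look for fluorescence. Every surviving photon forces one answer ``yes''. The modules accept the round if there are exactly $m$ such answers, $m_A$ in A and $m_B$ in B, since these registers must then be the emitters. After known local phase corrections, their state is
\begin{equation}
\binom{m}{m_A}^{-1/2}\sum_{T_A\subseteq T,\ |T_A|=m_A}\ket{T_A}_A\ket{T\setminus T_A}_B .
\label{eq:state}
\end{equation}
Here $\ket{T_A}$ is the equal superposition of all orderings of $T_A$. This state is maximally entangled, with Schmidt rank $\binom{m}{m_A}$. It occurs with probability
\begin{align}
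P_{m_Am_B}={}&\binom{L}{m_A}\binom{L}{m_B}\eta^m(1-\eta)^{2L-m}\nonumber\\
&\times\frac{d!}{(d-m)!\,d^m}\Big(1-\frac md\Big)^{2L-m},
\label{eq:prob}
\end{align}
where $m=m_A+m_B\le d$. Consequently
\begin{equation}
\Yf\ge\frac1L\sum_{m_A,m_B}P_{m_Am_B}\log_2\binom{m}{m_A}.
\label{eq:yield}
\end{equation}

Erasing the paths of several photons is a known way to prepare symmetric states when all of them are detected \cite{lim,thiel,bhatti}. Pairing successful events after the fact underlies Refs.~\cite{cb,azuma,zeng}. The step added here is to locate the survivors by measuring the emitters. It leaves a pure state even when nearly all photons in the round are lost.

For $L=1$, Eq.~\eqref{eq:yield} is the known $(1-1/d)\eta^2$. For larger $L$, any of the $L^2$ pairs of ports can supply the two photons, and the term $m_A=m_B=1$ alone gives
\begin{equation}
\Yf\ge L\Big(1-\frac1d\Big)\eta^2\Big[(1-\eta)\Big(1-\frac2d\Big)\Big]^{2L-2}.
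\label{eq:two}
\end{equation}
At high loss, two registers per module already beat pairwise interference, per attempt, for $d\ge7$. Six 25-level registers give $2.5\eta^2$, whereas even a complete qubit Bell measurement on preassigned pairs gives $\eta^2$. At the efficiency $\eta=0.0044$ of Ref.~\cite{hucul}, 41 eight-qubit registers give $15\eta^2$, thirty times the yield of that experiment. When $1/\eta\ll L\ll\sqrt{d/\eta}$, almost every round is accepted and Eq.~\eqref{eq:state} holds almost $m$ ebits.

With locked phases, one detection per round is enough, and $d$ need not grow with the loss. Each register receives an extra level $\ket0$ that does not emit, and is excited with probability $q$. After a single detection in bin $t$, the modules ask which registers lie in $\{0,t\}$. A local filter on those $m=m_A+m_B$ registers succeeds with probability $(1-\delta)^{m-2}$. It leaves two encoded qubits in the state
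\begin{equation}
(1-\delta)\ket\chi\bra\chi+\delta\ket{\bar1\bar1}\bra{\bar1\bar1},
\label{eq:mixed}
\end{equation}
where $\ket\chi=\sqrt{m_A/m}\,\ket{\bar1\bar0}+\sqrt{m_B/m}\,\ket{\bar0\bar1}$ and
\begin{equation}
\delta=\frac{q(1-\eta)}{d(1-q)+q(1-\eta)} .
\end{equation}
In ordinary single-photon heralding at high loss, the error is $q$. Here a lost photon is harmful only if it occupied the detected bin. The error therefore vanishes for large $d$, even under strong excitation.

The gain appears at modest sizes. As $\eta\to0$, the basic two-herald protocol \cite{cb} gives $q(1-q)^2\eta/2\le0.075\eta$, and hashing of ordinary single-photon heralds gives about $0.11\eta$. The relative entropy of entanglement of those heralded states \cite{vp} limits every method of distilling them to $2q\eta[(1+q)\log_2\frac{2}{1+q}+q\log_2q]$, whose maximum is about $0.17\eta$. Hashing the states of Eq.~\eqref{eq:mixed} gives $0.54\eta$ with two 25-level emitters per module.

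The upper bound in Eq.~\eqref{eq:law} shows why free-running links need many modes. A yield proportional to $\eta$ requires $d$ of order at least $1/\eta$. For polarization qubits, the quadratic law of Ref.~\cite{hucul} persists however many attempts are interfered, however the photons are entangled with each other, and however the station uses feed-forward. The bound also holds at finite size. After $N$ attempts, the fidelity with a maximally entangled state of rank $K$ obeys
\begin{equation}
\mathcal F\le\frac1K\Big(1+\frac{9d\eta^2}{1-\eta}\Big)^{N}.
\label{eq:strong}
\end{equation}

These are theoretical yields per attempt, and we claim no experimental rate. They assume matched photon modes, a calibrated multiport, coherence among the $d$ modes of each photon, and no dark counts or local errors. Time bins also take time. Since $\Yf/d\le14\eta^2$, no free-running protocol in this model gains more than a constant factor per time bin. The larger gains apply when one pulse fills all the modes, or when the cost of an attempt is dominated by cooling, scattered light or waiting for the herald.

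Waiting is the usual bottleneck on long links, where each memory qubit is used once per round trip. A bin can be stored in $\lceil\log_2d\rceil$ qubits, as proposed for quantum telescopes \cite{khab}. With $d\approx1/\eta$ and of order $1/\eta$ registers, our protocol delivers of order $\eta/\log(1/\eta)$ ebits per memory qubit per round trip, in place of $\eta^2/2$. At equal memory size and coherence time, the product of separation, rate and coherence time introduced in Ref.~\cite{hucul} grows by the same factor. The exact constant in the regime $d\eta\lesssim1$ remains open.

\section{Methods Summary}

To derive Eqs.~\eqref{eq:state} and \eqref{eq:prob}, give each port an environment that receives its photon if the photon is lost, and expand the state in register values. Let $S$ be the set of registers answering ``yes''. Each $t\in T$ must be held by a register whose photon survived. If $|S|=m$, the values on $S$ therefore form a bijection $\pi:S\to T$. All photons from $S$ survived and all others were lost. Each register outside $S$, together with its environment, is left in
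\[
\sqrt{(1-\eta)/d}\,\sum_{t\notin T}\ket t\ket{1_t}_{\rm env}.
\]
This does not depend on $\pi$, and the environments of $S$ are empty. Hence $S$ is in the pure state
\[
(\eta/d)^{m/2}\sum_\pi\bigotimes_{k\in S}U_{o(\pi(k)),k}\ket{\pi(k)}_k .
\]
Random port phases change only its overall phase. The gates $\ket t_k\mapsto\sqrt{2L}\,U^*_{o(t),k}\ket t_k$ make all $m!$ amplitudes equal. Grouping terms by the values held in A gives Eq.~\eqref{eq:state}. The squared norm of this outcome is
\[
m!\,(2L)^{-m}(\eta/d)^m[(1-\eta)(1-m/d)]^{2L-m}.
\]
There are $\binom dm$ sets $T$, $(2L)^m$ output patterns and $\binom L{m_A}\binom L{m_B}$ sets $S$, which gives Eq.~\eqref{eq:prob}. Schmidt ranks multiply over rounds, and a maximally entangled state can be converted exactly to one of any smaller rank \cite{nielsen}. Equation~\eqref{eq:yield} then follows from the law of large numbers.

For the lower bound in Eq.~\eqref{eq:law}, put $g=1-(1-\eta)^2(1-2/d)^2\le2\eta+4/d$ and $L=\lfloor1/g\rfloor$. The function $Lg(1-g)^{L-1}$ increases with $g$ on $(0,1/L]$, and $g>1/(L+1)$. It therefore exceeds $[L/(L+1)]^L>1/e$. Equation~\eqref{eq:two} gives $\Yf\ge(1-1/d)\eta^2/(eg)$, as required.

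For the first limit in Eq.~\eqref{eq:limit}, put $\mu=(d\eta)^{1/3}$ and $L=\lceil\mu/\eta\rceil$. The first line of Eq.~\eqref{eq:prob} is a product of two binomial distributions with means in $[\mu,\mu+1]$. By Chebyshev's inequality, they give weight $1-o(1)$ to the range where $m_A$ and $m_B$ are within $\mu^{2/3}$ of $\mu$. In this range the second line is at least $1-2Lm/d=1-O(1/\mu)$. With $h$ the binary entropy, we also have
\[
\log_2\binom m{m_A}\ge m\,h\Big(\frac{m_A}m\Big)-\log_2(m+1)=2\mu-o(\mu).
\]
Thus $\Yf\ge2\eta[1-o(1)]$, with an error controlled by $d\eta$ alone.

In the locked protocol, each register and its light start in
\[
\sqrt{1-q}\,\ket0\ket{\rm vac}+\sqrt{q/d}\,\sum_t\ket t\ket{1_t}.
\]
Exactly one photon is detected with probability $2Lq\eta(1-q\eta)^{2L-1}$. Terms with different emitters are orthogonal, because only the emitter has a nonzero value and an empty environment. The emitter answers ``yes'', and each other register does so independently with probability
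\[
p=\frac{1-q+q(1-\eta)/d}{1-q\eta}.
\]
Up to exchanging the modules, $m_A-1$ and $m_B$ are therefore independent, with distributions ${\rm Bin}(L-1,p)$ and ${\rm Bin}(L,p)$. After local phase corrections, the registers in $S$ and their environments are in the state
\[
\frac1{\sqrt m}\sum_{k\in S}\ket t_k\bigotimes_{l\in S\setminus\{k\}}\Big(\sqrt{1-\delta}\,\ket0+\sqrt\delta\,\ket t\ket{1_t}_{\rm env}\Big)_l .
\]
We have omitted empty environments and absorbed phases into occupied ones.

For $m_A,m_B\ge1$, each module projects onto the span of two states. The state $\ket{\bar0}$ has all its registers at $0$, and $\ket{\bar1}$ is the symmetric state with exactly one register at $t$. The term without a lost photon becomes $(1-\delta)^{(m-1)/2}\ket\chi$. A photon lost from a given register in A leaves $\ket{\bar1\bar1}$ with weight $\delta(1-\delta)^{m-2}m_B/(m_Am)$, and symmetrically for B. These weights sum to $\delta(1-\delta)^{m-2}$. Terms with two or more lost photons are removed. This proves Eq.~\eqref{eq:mixed} and the stated success probability.

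The hashing inequality \cite{dw} says that a state can be distilled at a rate equal to the entropy of either marginal minus the joint entropy. Writing $m_*=\max(m_A,m_B)$, we obtain
\begin{align}
\Yl\ge{}&2q\eta(1-q\eta)^{2L-1}\,\mathbb E\Big[(1-\delta)^{m-2}\nonumber\\
&\times\Big\{h\Big(\frac{(1-\delta)m_*}{m}\Big)-h(\delta)\Big\}\Big].
\label{eq:lock}
\end{align}
Terms with $m_B=0$ vanish. For $d=24$, $L=2$, $q=1/2$ and $\eta\to0$, we have $\delta=1/25$ and $p=25/48$. The terms with $m=2,3,4$ then contribute $0.181\eta$, $0.262\eta$ and $0.099\eta$, giving the value in the text.

The second limit in Eq.~\eqref{eq:limit} follows from the first when $\eta\ge d^{-1/2}$. Indeed $\Yl\ge\Yf$, since the modules can randomize the phases themselves. When $\eta<d^{-1/2}$, take $L=\lceil d^{1/3}\rceil$ and $q=1-d^{-1/6}$. Then $L\eta\to0$, and $L\delta\to0$ because $\delta\le d^{-5/6}$. Also $Lp\ge d^{1/6}$, so $m_*/m\to1/2$ in probability. The right side of Eq.~\eqref{eq:lock} is $2\eta[1-o(1)]$, uniformly in $\eta$.

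For the upper bounds, we describe a general station as follows. It has $D$ modes, including its vacuum inputs. We may assume that it counts all of them and announces the results, since the modules can ignore information. It counts one mode at a time and obtains a record $n=(n_1,\dots,n_D)$. The mode $u_\tau\in\mathbb C^D$ counted at step $\tau$ depends on $n_1,\dots,n_{\tau-1}$. For each record, these modes form an orthonormal basis $u(n)$. We extend this rule arbitrarily to records that cannot occur. For $z\in\mathbb C^D$, let $z\cdot a=\sum_\alpha z_\alpha a_\alpha$, summed over the annihilation operators of the modes arriving from A. Define $z\cdot b$ likewise for B. The record $n$ applies the operator
\begin{equation}
\bra{\rm vac}\prod_\tau\frac{(u_\tau\cdot a+u_\tau\cdot b)^{n_\tau}}{\sqrt{n_\tau!}} .
\label{eq:kraus}
\end{equation}

The bound $\Yl\le2\eta$ is a Schmidt-rank count of the kind used for two photons in Ref.~\cite{calsamiglia}. With $m$ detections, Eq.~\eqref{eq:kraus} is a sum of $2^m$ product operators. Local operations and loss cannot raise the Schmidt rank. A history with $M$ detections in total thus leaves a mixture of states of Schmidt rank at most $2^M$. Its fidelity with a maximally entangled state of rank $K$ is at most $2^M/K$. Whatever the earlier history, a round emits at most $2L$ photons, and each survives independently. Over $N$ attempts, $M$ is therefore stochastically dominated by ${\rm Bin}(2N,\eta)$. The fidelity tends to zero if $\log_2K\ge(2\eta+\epsilon)N$ for a fixed $\epsilon>0$. This completes the proof of Eq.~\eqref{eq:limit}.

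To prove Eq.~\eqref{eq:strong}, we track the greatest cross norm \cite{rudolph},
\[
\gamma(Z)=\inf\Big\{\sum_\alpha\|X_\alpha\|_1\|X'_\alpha\|_1:\ Z=\sum_\alpha X_\alpha\otimes X'_\alpha\Big\}.
\]
We sum it over the unnormalized states belonging to all classical histories. This sum is initially 1. A local measurement with Kraus operators $E$ cannot increase it, because $\sum_E\|E\psi\|\|E\phi\|\le\|\psi\|\|\phi\|$. The overlap of $X\otimes X'$ with a maximally entangled state of rank $K$ has modulus at most $\|X\|_1\|X'\|_1/K$. The final sum is therefore at least $K\mathcal F$.

Let $\Lambda_n$ be the map of a round with record $n$. Put $\kappa=\eta/(1-\eta)$ and $x=\kappa d\eta$. By singular value decomposition, it suffices to prove
\begin{equation}
\sum_n\gamma\big(\Lambda_n(\ket\psi\bra\phi\otimes\ket{\psi'}\bra{\phi'})\big)\le(1+9x)^L
\label{eq:round}
\end{equation}
for unit vectors $\psi,\phi$ of the memory and light of A, and $\psi',\phi'$ of B. The random phases replace $\ket\psi\bra\phi$ by $\sum_O\Pi_O\ket\psi\bra\phi\Pi_O$, where $\Pi_O$ projects onto the states whose set of occupied ports is $O$. Since $\sum_O\|\Pi_O\psi\|\|\Pi_O\phi\|\le1$, we may assume that $\psi$ and $\phi$ have the same occupied set $O$, with $|O|\le L$. The same holds for B.

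Let $\Psi,\Phi$ be the vectors $\psi,\phi$ after loss, including the environments. We use multi-indices, with $a^r=\prod_\tau(u_\tau\cdot a)^{r_\tau}$ and $r!=\prod_\tau r_\tau!$. Expand Eq.~\eqref{eq:kraus} on both the ket and the bra. Each detection is then assigned to A on both sides, to B on both sides, to A on the ket only, or to A on the bra only. Count these four cases by $r,s,i,j$. There are $n!/(r!s!i!j!)$ such assignments, so the operator in Eq.~\eqref{eq:round} equals
\begin{equation}
\sum_{r+s+i+j=n}i!\,j!\;X_{rij}\otimes X'_{sji},
\label{eq:expand}
\end{equation}
where
\[
X_{rij}=\frac{{\rm Tr}_{\rm env}\big[M_r\,a^i\ket\Psi\bra\Phi(a^j)^\dagger M_r^\dagger\big]}{i!\,j!}
\]
and $M_r=\bra{\rm vac}a^r/\sqrt{r!}$. Primed operators are defined in the same way for B.

We next move $a^i$ and $a^j$ to the environment. Its annihilation operators $c_\alpha$ satisfy $a_\alpha\Psi=\sqrt\kappa\,c_\alpha\Psi$, and likewise for $\Phi$. Hence
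\begin{equation}
\|X_{rij}\|_1=\max_V\big|\bra\Phi M_r^\dagger VM_r\,G_{ij}\ket\Psi\big| ,
\label{eq:dual}
\end{equation}
where $V$ is a unitary on the memory. The operator $G_{ij}$ is the coefficient of $z^i\bar w^j$, in the basis $u(n)$, of
\[
G(z,w)=\big(e^{\sqrt\kappa\,w\cdot c}\big)^\dagger e^{\sqrt\kappa\,z\cdot c}.
\]
Each environment holds at most one photon. We may therefore replace $G$ by $\prod_{k\in O}[1+f_k(w)^\dagger][1+f_k(z)]$, where
\[
f_k(z)=\sqrt\kappa\sum_tz_{k,t}\ket{\rm vac}\bra{1_t}
\]
acts on the environment of port $k$. Each factor is the convex combination
\[
\tfrac13\big[1+3f_k(z)\big]+\tfrac23\big[1+\tfrac32f_k(w)^\dagger(1+f_k(z))\big].
\]
As in the decoupling method of probability theory \cite{decoupling}, choose a random subset $C\subseteq O$ that contains each port independently with probability $1/3$. Then $G=\mathbb E_C[R(z)Q(z,w)]$. Here $R$ is the product of the first brackets over $C$, and $Q$ is the product of the second brackets over $O\setminus C$. Both act only on the environment. Letting $R$ act on the bra in Eq.~\eqref{eq:dual} gives
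\begin{equation}
\|X_{rij}\|_1\le\mathbb E_C\!\sum_{i_1+i_2=i}\!\|M_rR_{i_1}^\dagger\Phi\|\,\|M_rQ_{i_2j}\Psi\| ,
\label{eq:split}
\end{equation}
where subscripts on $R$ and $Q$ denote coefficients. The same bound holds for $X'_{sji}$, with an independent subset and a sum over $j_1+j_2=j$.

Summing these terms requires an inequality that allows the basis to depend on the record. Consider vector-valued polynomials $F$ with several arguments in $\mathbb C^D$, each argument entering either holomorphically or antiholomorphically. Let $\|F\|_{\rm B}^2$ be the mean of $\|F\|^2$ over independent standard complex Gaussian arguments (the Bargmann norm). In any orthonormal basis, define the \emph{weight} of a monomial as the norm of its coefficient times the square root of the product of the factorials of its exponents. The squared weights sum to $\|F\|_{\rm B}^2$.

Now let $F_1,\dots,F_4$ be such polynomials, with each variable an argument of exactly two of them. Let $\nu$ assign a multi-index to each variable, and let $n$ be the sum of these multi-indices. Write $[F_\ell]_\nu$ for the weight of the corresponding monomial of $F_\ell$ in the basis $u(n)$. We claim that
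\begin{equation}
\sum_\nu\prod_\ell[F_\ell]_\nu\le\prod_\ell\|F_\ell\|_{\rm B}.
\label{eq:holder}
\end{equation}
For a fixed basis this is a case of Finner's inequality \cite{finner}. It follows by applying the Cauchy--Schwarz inequality to one index at a time, since each index occurs in two factors.

For an adaptive basis, fix all exponents in coordinates $1,\dots,\tau$. This determines $u_1,\dots,u_{\tau+1}$. Let $W_\ell^{(\tau)}$ be the root of the sum of the squared weights of $F_\ell$ over the remaining exponents, in any fixed orthonormal completion of $u_1,\dots,u_\tau$. It is a Gaussian mean over the orthogonal complement, so it does not depend on the completion. In particular, among the exponents in coordinate $\tau+1$, $W_\ell^{(\tau+1)}$ depends only on those of the arguments of $F_\ell$. Its squares sum over those exponents to $(W_\ell^{(\tau)})^2$. The same Cauchy--Schwarz argument, applied to coordinate $\tau+1$ alone, gives
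\[
\sum\prod_\ell W_\ell^{(\tau+1)}\le\prod_\ell W_\ell^{(\tau)}.
\]
Since $W_\ell^{(D)}=[F_\ell]_\nu$ and $W_\ell^{(0)}=\|F_\ell\|_{\rm B}$, iterating from $\tau=D-1$ down to $0$ proves Eq.~\eqref{eq:holder}.

We apply it to variables $\xi,\zeta,z_1,z_2,w_1,w_2$, with exponents $r,s,i_1,i_2,j_1,j_2$, and the polynomials
\begin{align*}
F_1&=\bra{\rm vac}e^{\xi\cdot a}R(z_1)^\dagger\ket\Phi,\\
F_2&=\bra{\rm vac}e^{\xi\cdot a}Q(z_2,w_1+w_2)\ket\Psi,\\
F_3&=\bra{\rm vac}e^{\zeta\cdot b}R'(w_1)^\dagger\ket{\Phi'},\\
F_4&=\bra{\rm vac}e^{\zeta\cdot b}Q'(w_2,z_1+z_2)\ket{\Psi'}.
\end{align*}
Each variable occurs twice. The weights are the four norms in Eq.~\eqref{eq:split} and its counterpart for B, multiplied respectively by
\[
\sqrt{i_1!},\qquad\frac{\sqrt{i_2!}\;j!}{\sqrt{j_1!\,j_2!}},\qquad
\sqrt{j_1!},\qquad\frac{\sqrt{j_2!}\;i!}{\sqrt{i_1!\,i_2!}} .
\]
These factors multiply to $i!\,j!$, the coefficient in Eq.~\eqref{eq:expand}. The left side of Eq.~\eqref{eq:round} is therefore at most the mean of $\prod_\ell\|F_\ell\|_{\rm B}$ over the two random subsets.

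It remains to evaluate the norms. Averaging over $\xi$ gives $\sum_rM_r^\dagger M_r=1$. Let $v_k$ project onto the vacuum of environment $k$. For standard Gaussian $z$,
\[
\mathbb E f_k=0,\quad\mathbb E f_kf_k^\dagger=\kappa d\,v_k,\quad\mathbb E f_k^\dagger v_kf_k=\kappa(1-v_k).
\]
Since $w_1+w_2$ has variance 2, it follows that
\begin{align*}
\|F_1\|_{\rm B}^2&=\Big\langle\prod_{k\in C}(1+9\kappa d\,v_k)\Big\rangle_{\Phi},\\
\|F_2\|_{\rm B}^2&=\Big\langle\prod_{k\in O\setminus C}\big(1+\tfrac92\kappa d\,[v_k+\kappa(1-v_k)]\big)\Big\rangle_{\Psi}.
\end{align*}
Every port in $O$ carried exactly one photon, so its environment is empty precisely when that photon survived. The $v_k$ are thus independent with mean $\eta$, whatever the input state. Every factor in both products has mean $1+9x$. Hence $\|F_1\|_{\rm B}\|F_2\|_{\rm B}\le(1+9x)^{L/2}$, and the same holds for $F_3$ and $F_4$. This proves Eq.~\eqref{eq:round}, and with it Eq.~\eqref{eq:strong} and the upper bound in Eq.~\eqref{eq:law}.

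Finally, the lower bound in Eq.~\eqref{eq:law} is at least $\min(\eta,d\eta^2)/(12e)$, and $12e<33$. The upper bound is at most $14d\eta^2$ when $\eta\le1/14$. For larger $\eta$, we have $\Yf\le2\eta\le14d\eta^2$. These are the constants quoted in the text.

\end{document}
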